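\documentclass[prd,a4paper,nofootinbib,11pt,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Exact Kaluza-Klein graviton amplitudes in stabilized Randall-Sundrum models\\ with brane-localized curvature terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we compute the tree-level amplitude for four massive spin-2 Kaluza-Klein (KK) states in Randall-Sundrum models with brane-localized curvature, with or without Goldberger-Wise stabilization. The result is exact in the energy and holds for all helicities and KK levels. We expand it through $\Or(s^2)$ and find that every coefficient is given in closed form by brane values of the external wavefunctions. The $\Or(s^3)$ term found by Chivukula, Mohan, Sengupta, Simmons and Wang in the unstabilized model survives stabilization, as they conjectured. The first correction to the helicity-0 amplitude is of order $s^{5/2}$, and the KK sum that normally gives the $\Or(s^2)$ term diverges. The $s^{5/2}$ term dominates at fixed momentum transfer, so that any positive brane curvature term violates the classical Regge growth bound. We also show that coupled channels saturate unitarity below the scale inferred from elastic scattering.
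\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact extra dimension turns five-dimensional gravity into an effective theory of massive spin-2 Kaluza-Klein (KK) states, whose scattering amplitudes determine where the theory can be trusted. Individual diagrams grow like $s^5$. In the Randall-Sundrum (RS) model \cite{RS} and in Ricci-flat compactifications, sum rules among masses and couplings reduce this to $\Or(s)$ \cite{CFMSS,BH}. The cancellation persists under Goldberger-Wise (GW) stabilization \cite{GW,stab,CSW} and is explained by an equivalence theorem \cite{ET,HZHQ}. The sum rules have recently been used to bound the masses of moduli \cite{moduli}.

An Einstein-Hilbert term on a brane \cite{DGP,DHR,GM} changes this picture. Chivukula, Mohan, Sengupta, Simmons and Wang \cite{source} showed that the elastic helicity-0 amplitude of the unstabilized RS model then grows like $s^3$. They expressed the coefficient as an infinite sum over a tower of Galileons, related to the strongly coupled mode of the Dvali-Gabadadze-Porrati (DGP) model \cite{LPR}. They left two questions open. At $\Or(s^2)$ their method produces squares of delta functions, and no subleading term was computed. For stabilized models they conjectured, without a calculation, that the $s^3$ growth remains.

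In this paper we answer both questions by computing the whole tree amplitude. The result, Eq.~(\ref{exact}), holds at any energy and for any four helicities and massive KK levels. It is a weighted sum of squared Yang-Mills numerators, plus a remainder with the polarization structure of scalar exchange. The closest earlier results of this type concern models without brane curvature. There the double copy is exact on a torus \cite{LHH}, while in warped space it is known exactly at three points and to leading order in energy at four points \cite{HZHQ}.

We then derive the high-energy expansion through $\Or(s^2)$, Eq.~(\ref{main}), which contains no KK sums. Its leading term proves the conjecture of Ref.~\cite{source}. The next helicity-0 term is of order $s^{5/2}$ and comes from the exchange of KK gravitons with mass of order $\sqrt s$. Unlike the Galileon term, it grows faster than $s^2$ at fixed $t$.

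The paper is organized as follows. Section~\ref{sec:model} defines the model and Sec.~\ref{sec:modes} its modes and couplings. Section~\ref{sec:exact} derives the exact amplitude. Section~\ref{sec:high} gives the high-energy expansion and its consequences for the sum rules, the Regge limit and the strong coupling scale. We conclude in Sec.~\ref{sec:concl}. Three appendices contain the scalar exchange calculation and the two technical steps of the expansion.

\section{Goldberger-Wise model with brane-localized curvature terms}
\label{sec:model}

We use mostly-plus signature and the action
\begin{equation}
S=\frac{2}{\kappa^2}\left\{\int d^4x\,dz\sqrt{-G}\left[R-\tfrac12(\partial\phi)^2-V\right]
+\sum_{i=1,2}\int_{z_i} d^4x\sqrt{-G_i}\left[2\mathcal K+\gamma_ie^{A(z_i)}R^{(4)}-V_i\right]\right\}.
\end{equation}
Here $G_i$, $R^{(4)}$ and $\mathcal K$ are the induced metric, its curvature and the extrinsic curvature, and $V(\phi)$, $V_i(\phi)$ are smooth potentials. The background is $ds^2=e^{2A(z)}(\eta_{\alpha\beta}dx^\alpha dx^\beta+dz^2)$ and $\phi(z)$, smooth on an interval $[z_1,z_2]$ of length $L$. With $\theta_1=-\theta_2=1$, and $\delta_i$ a delta function of unit weight at $z_i$, we define
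\begin{equation}
W=e^{3A},\qquad \rho=W\Big(1+\sum_i\gamma_i\delta_i\Big),\qquad \sigma_i=\theta_iA'(z_i),\qquad \tg_i=\frac{\gamma_i}{1-2\sigma_i\gamma_i}.
\end{equation}
A bare integral sign means $\int_{z_1}^{z_2}dz$, and functions inside a sum over $i$ are evaluated at $z_i$. The background equations are
\begin{equation}
\phi'^2=6(A'^2-A''),\qquad e^{2A}V=\tfrac12\phi'^2-12A'^2,\qquad e^{2A}V_\phi=\phi''+3A'\phi',
\label{bg}
\end{equation}
with $e^AV_i=-6\sigma_i$ and $e^AV_{i,\phi}=\theta_i\phi'$ on the branes.

We assume the no-ghost conditions $\gamma_i\ge0$ and $2\sigma_i\gamma_i<1$ \cite{source}, and write $\mathcal B$ for the set of branes with $\gamma_i>0$. As usual in the GW model, we assume that $\phi'$ has no zeros. The unstabilized model is covered by deleting $\phi$ and its fluctuations everywhere. Our $\kappa$ and $\gamma_i$ are those of Ref.~\cite{source}.

A $z$-dependent four-dimensional diffeomorphism removes $G_{\alpha z}$ without moving the branes, so we may write
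\begin{equation}
ds^2=e^{2A}\left[g_{\alpha\beta}dx^\alpha dx^\beta+(1+\nu)^2dz^2\right],\qquad g=\eta\, e^{\kappa h},\qquad \phi\to\phi+\chi .
\end{equation}
Let $B=\frac12g^{-1}g'$. The Gauss-Codazzi decomposition and the background equations give $S=(2/\kappa^2)\int d^4x\,dz\,(\mathcal L_0+\mathcal L_1+\mathcal L_2+\dots)$, where
\begin{align}
\mathcal L_0&=\sqrt{-g}\left\{\rho R[g]+W\left[(\tr B)^2-\tr B^2\right]\right\},\\
\mathcal L_1&=W\sqrt{-g}\left\{\nu\left[R[g]-6A'\tr B+\tr B^2-(\tr B)^2\right]+\chi\phi'\tr B\right\},\\
\mathcal L_2&=W\left[(12A'^2-\tfrac12\phi'^2)\nu^2+\nu(\phi'\chi'-e^{2A}V_\phi\chi)-\tfrac12\chi'^2-\tfrac12(\partial_\alpha\chi)^2-\tfrac12e^{2A}V_{\phi\phi}\chi^2\right]\nonumber\\
&\quad-\tfrac12\sum_i\delta_i\,e^{4A}V_{i,\phi\phi}\chi^2 .
\end{align}
The omitted terms are interactions with at least two factors of $\nu$ or $\chi$. They cannot occur in a tree with four external spin-2 states.

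\section{Mode expansion and couplings}
\label{sec:modes}

The spin-2 wavefunctions $f_j$, with squared masses $\mu_j=m_j^2$ and $\mu_0=0$, satisfy \cite{DHR,source}
\begin{equation}
f_j''+3A'f_j'=-\mu_jf_j,\qquad \theta_if_j'(z_i)=-\gamma_i\mu_jf_j(z_i).
\label{mode}
\end{equation}
Equivalently, $\int Wf_j'f'=\mu_j\int\rho f_jf$ for every function $f$. The $f_j$ are an orthonormal basis for the weight $\rho$, and the $g_j=f_j'/m_j$ with $j\ge1$ are an orthonormal basis for the weight $W$.

The scalar sector is described by pairs $F=(k,l)$. The following construction combines the supersymmetric mode systems of Refs.~\cite{Lim,CSW} with the brane weight of Refs.~\cite{GM,source}. Set
\begin{equation}
\Gamma=\frac{\phi'}{\sqrt3},\qquad \omega=A'-\frac{\phi''}{\phi'},\qquad \lambda_i=\left[e^AV_{i,\phi\phi}+\theta_i\omega\right]_{z_i},
\end{equation}
and $\mathcal PF=k'+2A'k+\Gamma l$, $\mathcal QF=l'+\omega l+\Gamma k$. We define a norm and a mass form by
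\begin{align}
(F,F)&=\int W(k^2+l^2)+\sum_i\tg_iWk^2,\label{norm}\\
\E(F,F)&=\int W\left[(\mathcal PF)^2+(\mathcal QF)^2\right]+\sum_i\lambda_iW(l+\theta_i\tg_i\Gamma k)^2 .\label{form}
\end{align}
The form $\E$ is closed and bounded below, and its domain is compactly embedded. It therefore has an orthonormal basis of eigenvectors.

Some of these are the Goldstone modes $F_j=(k_j,l_j)=(g_j'+A'g_j,\,-\Gamma g_j)/m_j$. Indeed, Eqs.~(\ref{bg}) and (\ref{mode}) give $\mathcal PF_j=-m_jg_j$, $\mathcal QF_j=0$ and
\begin{equation}
k_j=-f_j-\frac{2A'f_j'}{\mu_j},\qquad \tg_ik_j(z_i)=-\gamma_if_j(z_i)=\frac{\theta_ig_j(z_i)}{m_j}.
\label{kj}
\end{equation}
Thus the brane term of $\E$ vanishes on $F_j$, and integration by parts gives
\begin{equation}
(F_j,F)=-\frac1{m_j}\int Wg_j\,\mathcal PF=\frac{\E(F_j,F)}{\mu_j}.
\end{equation}
The $F_j$ are therefore orthonormal eigenvectors with eigenvalues $\mu_j$, and their orthogonal complement is the space $\mathcal PF=0$. We call the eigenvectors in this complement $\hat F_r$, with eigenvalues $\hat\mu_r$. Appendix~\ref{app:scalar} shows that they are the physical scalars. In the unstabilized model there is only one, the radion $k\propto e^{-2A}$.

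From now on the labels $1,2,3,4$ denote four external massive states at arbitrary KK levels. We abbreviate
\begin{equation}
v_{12}=f_1'f_2',\quad \Sigma_{12}=m_1^2+m_2^2,\quad \Delta_{12}=m_1^2-m_2^2,\quad y_{12}=\mu_j-2\Sigma_{12}+\frac{\Delta_{12}^2}{\mu_j},
\end{equation}
and introduce the couplings
\begin{equation}
a_{12j}=\int\rho f_1f_2f_j,\qquad b_{12j}=\int Wv_{12}f_j,\qquad
c_{12}[F]=\int Wv_{12}k+\frac13\sum_i\tg_iWv_{12}k .
\label{couplings}
\end{equation}
The zero-mode coupling $a_{120}$ vanishes unless $\Delta_{12}=0$, so terms with $\mu_j$ in the denominator are dropped for $j=0$.

The mode equation relates these couplings:
\begin{equation}
b_{12j}=\tfrac12(\Sigma_{12}-\mu_j)\,a_{12j},\qquad
c_{12}[F_j]=\frac16\Big(2\mu_j-\Sigma_{12}-\frac{\Delta_{12}^2}{\mu_j}\Big)a_{12j}.
\label{bc}
\end{equation}
The first relation follows by applying the weak form of Eq.~(\ref{mode}) to each of the three wavefunctions. For the second, integrate $(Wv_{12}f_j')'$ to obtain
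\begin{equation}
6\int WA'v_{12}f_j'=\tfrac12\mu_j\,y_{12}\,a_{12j}+\sum_i\theta_iWv_{12}f_j' .
\end{equation}
With Eq.~(\ref{kj}) the brane terms cancel, leaving $c_{12}[F_j]=-b_{12j}-y_{12}a_{12j}/6$.

\section{The exact scattering amplitude}
\label{sec:exact}

We take all momenta incoming, with $s=-(p_1+p_2)^2$, $t=-(p_1+p_3)^2$ and $u=-(p_1+p_4)^2$. We write polarizations as $\epsilon_a=e_ae_a$ with $e_a$ null and transverse. Every formula is quadratic in each $e_a$ and extends by linearity to all transverse traceless $\epsilon_a$. Define $e_{ab}=e_a\cdot e_b$, $\tau_{ab}=e_{ab}^2=\tr(\epsilon_a\epsilon_b)$ and
\begin{gather}
j_{12}=\tfrac12e_{12}(p_1-p_2)+(e_1\cdot p_2)e_2-(e_2\cdot p_1)e_1,\qquad C_s=\tfrac14(e_{13}e_{24}-e_{14}e_{23}),\\
n_s(\mu,w)=j_{12}\cdot j_{34}+\tfrac14e_{12}e_{34}\,w+(\mu-s)\,C_s .
\end{gather}
The symbol $\sum_{\rm ch}$ denotes the sum over the three channels, generated by cyclic permutations of $(2,3,4)$.

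\subsection{Vertices from flat space}

The kinematic factors of the vertices in $\mathcal L_0$ do not depend on the geometry, so we can extract them from flat $D$-dimensional gravity. Give each particle a null momentum $P_a=(p_a,\mathbf k_a)$, where $\mathbf k_a^2=m_a^2$ and $\sum_a\mathbf k_a=0$. Put
\begin{equation}
K_{ab}=\mathbf k_a\cdot\mathbf k_b,\qquad \mu_s=(\mathbf k_1+\mathbf k_2)^2,\qquad w_s=\mu_t-\mu_u=K_{13}+K_{24}-K_{14}-K_{23}.
\end{equation}
Complex $\mathbf k_a$ realize every point of the plane $\mu_s+\mu_t+\mu_u=\Sigma$, where $\Sigma=\sum_am_a^2$. The tree-level four-graviton amplitude of Einstein gravity has the double-copy form \cite{BCJ}
\begin{equation}
\M_{\rm flat}=\kappa^2\sum_{\rm ch}\frac{(J_{12}\cdot J_{34}+P^2C_s)^2}{P^2}
=\kappa^2\sum_{\rm ch}\frac{n_s(\mu_s,w_s)^2}{\mu_s-s},
\label{flat}
\end{equation}
where $P=P_1+P_2$ and $J_{12}$ is $j_{12}$ with $p_a\to P_a$.

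We first need the cubic vertex with legs 1 and 2 on shell. Write $\{a,b\}=ab+ba$. The second-order Ricci tensor \cite{MTW} of the metric $\eta+H$, with $H=\sum_{a=1,2}\epsilon_ae^{iP_a\cdot x}$, has the bilinear part
\begin{equation}
-2R_{MN}=\Big[J_{12}J_{12}+\tfrac34\tau_{12}PP-\tfrac12e_{12}\{P,(e_1\cdot p_2)e_2+(e_2\cdot p_1)e_1\}+\tfrac12P^2e_{12}\{e_1,e_2\}\Big]_{MN}.
\end{equation}
For the metric $e^H$, the linearized Ricci tensor of $H^2/2$ cancels the last two terms and changes $\frac34$ to $-\frac14$. Since $J_{12}^2=-\frac14\tau_{12}P^2$, the third leg couples through $\kappa\,T_{12}^{MN}h_{MN}$, where $T_{12}$ is $-2$ times the Einstein tensor:
\begin{equation}
T_{12}=J_{12}J_{12}+\tfrac14\tau_{12}(P^2\eta-PP).
\label{T}
\end{equation}
Graviton exchange therefore contributes
\begin{equation}
\frac{\kappa^2}{P^2}\Big[\tr(T_{12}T_{34})-\frac{\tr T_{12}\tr T_{34}}{D-2}\Big]
=\kappa^2\Big[\frac{(J_{12}\cdot J_{34})^2}{P^2}-\frac{\tau_{12}\tau_{34}}{16}P^2\Big].
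\end{equation}
Subtracting this from Eq.~(\ref{flat}) isolates the quartic vertex,
\begin{equation}
\mathcal V_4=\kappa^2\sum_{\rm ch}\Big[2C_s\big(j_{12}\cdot j_{34}+\tfrac14e_{12}e_{34}w_s\big)+(\mu_s-s)\big(C_s^2+\tfrac1{16}\tau_{12}\tau_{34}\big)\Big].
\label{V4}
\end{equation}

\subsection{The warped amplitude}

For metrics $g_{\alpha\beta}dx^\alpha dx^\beta+d\mathbf z^2$, the $D$-dimensional Lagrangian is $\mathcal L_0$ with $\rho=W=1$ and with the $B$ terms summed over internal directions. The warped quartic vertex is thus $\av{\mathcal V_4}$, where the linear functional $\av{\cdot}$ is defined by
\begin{equation}
\av1=\int\rho f_1f_2f_3f_4,\qquad \av{K_{12}}=-\int Wf_1'f_2'f_3f_4,\quad\text{etc.}
\label{av}
\end{equation}
The mode equation gives $\sum_{b\ne a}\av{K_{ab}}=-m_a^2\av1$. These are the only affine relations among the six $K_{ab}$, so $\av\cdot$ is well defined on affine functions on the $\mu$-plane.

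By the first of Eqs.~(\ref{bc}), the expansion coefficients of $(f_1f_2)'$ and $f_1'f_2-f_1f_2'$ in the basis $g_j$ are $m_ja_{12j}$ and $\Delta_{12}a_{12j}/m_j$. Parseval's identity then gives, for any affine function $\mathcal A$,
\begin{equation}
\av{\mathcal A(\mu_s,w_s)}=\sum_{j\ge0}a_{12j}a_{34j}\,\mathcal A(\mu_j,w_j),\qquad w_j=-\frac{\Delta_{12}\Delta_{34}}{\mu_j}.
\label{parseval}
\end{equation}

The same relation shows that each cubic overlap integral is $a_{12j}$ times its flat value at $\mu_s=\mu_j$. With $p=p_1+p_2$ and $d=\mu_j-s$, the source of the $j$th KK graviton is therefore $\kappa a_{12j}T_{12}$, where now
\begin{equation}
T_{12}=j_{12}j_{12}+\tfrac14\tau_{12}(d\,\eta-pp).
\end{equation}
For $j\ge1$ let $\Pi=\eta+pp/\mu_j$. Using $p\cdot j_{12}=-\frac12e_{12}\Delta_{12}$ and $j_{12}^2=\frac14\tau_{12}(s-2\Sigma_{12})$, we have
\begin{equation}
d\,\eta-pp=d\,\Pi^{-1},\qquad j_{12}\Pi j_{12}=\tfrac14\tau_{12}(y_{12}-d),\qquad
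j_{12}\Pi j_{34}=j_{12}\cdot j_{34}+\tfrac14e_{12}e_{34}w_j .
\end{equation}
Contraction with the Fierz-Pauli propagator gives
\begin{multline}
\frac1d\Big[\tr(T_{12}\Pi T_{34}\Pi)-\tfrac13\tr(T_{12}\Pi)\tr(T_{34}\Pi)\Big]\\
=\frac{(j_{12}\Pi j_{34})^2-\frac{\eta_j}{48}\tau_{12}\tau_{34}\,y_{12}y_{34}}{d}-\frac{\tau_{12}\tau_{34}}{16}\,d ,
\label{FP}
\end{multline}
with $\eta_j=1$. For the massless graviton we replace $\Pi$ by $\eta$ and $\frac13$ by $\frac12$, and obtain the same right-hand side with $\eta_0=3/2$.

By Eq.~(\ref{parseval}), the contact term cancels the last term of Eq.~(\ref{FP}) and completes the square in the first. Adding the scalar exchange derived in Appendix~\ref{app:scalar}, we arrive at
\begin{equation}
\boxed{\begin{aligned}
\M=\kappa^2\sum_{\rm ch}\Bigg\{&\sum_{j\ge0}a_{12j}a_{34j}\,\frac{n_s(\mu_j,w_j)^2-\frac{\eta_j}{48}\tau_{12}\tau_{34}\,y_{12}y_{34}}{\mu_j-s}\\
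&+\frac32\,\tau_{12}\tau_{34}\sum_r\frac{c_{12}[\hat F_r]\,c_{34}[\hat F_r]}{\hat\mu_r-s}\Bigg\}.
\end{aligned}}
\label{exact}
\end{equation}
Away from the poles both sums converge absolutely, because $\sum_j\mu_ja_{12j}^2=\int W[(f_1f_2)']^2$ is finite and $c_{12}$ is bounded in the norm (\ref{norm}).

\section{High-energy behavior}
\label{sec:high}

\subsection{Expansion through $\Or(s^2)$}
\label{sec:expansion}

We take $s\to\infty$ at a fixed scattering angle strictly between $0$ and $\pi$, with the model and the external levels fixed. We allow $0\le\arg s\le\pi/2$. In each channel we put $q_s=\sqrt{-s}$ with ${\rm Re}\,q_s\ge0$, and write $q$ when the channel is clear. Since the amplitude has poles at arbitrarily high energy, we require
\begin{equation}
|\sinh 2qL|\ge\varepsilon
\label{nonres}
\end{equation}
for some fixed $\varepsilon>0$. This is automatic in the $t$ and $u$ channels, and in the $s$ channel along any ray with $\arg s>0$.

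The first step is to make the cancellations in Eq.~(\ref{exact}) manifest. Let $X_s=K_{12}K_{34}$, and similarly for $t$ and $u$, and let $X=X_s+X_t+X_u$. On the $\mu$-plane,
\begin{gather}
4X_s=(\mu_s-\Sigma_{12})(\mu_s-\Sigma_{34}),\qquad \mu_sw_s=4(X_u-X_t)-\Delta_{12}\Delta_{34},\nonumber\\
w_s^2=8X+Q(\mu_s),\qquad Q(\mu)=-3\mu^2+2\Sigma\mu-2\Sigma_{12}\Sigma_{34}+\Delta_{12}^2+\Delta_{34}^2 .
\end{gather}
Polynomial division by $\mu_s-s$ then gives
\begin{equation}
\frac{n_s^2}{\mu_s-s}=\frac{\mathcal Z_s}{\mu_s-s}+\mathcal A_s,\qquad
\mathcal Z_s=\mathcal N_sX_s+\tfrac12\tau_{12}\tau_{34}X+\frac{2e_{12}e_{34}\,j_{12}\cdot j_{34}}{s}(X_u-X_t),
\label{division}
\end{equation}
where $\mathcal A_s$ is affine in $(\mu_s,w_s)$ and
\begin{equation}
\mathcal N_s=\frac{4(j_{12}\cdot j_{34})^2-2e_{12}e_{34}(j_{12}\cdot j_{34})\Delta_{12}\Delta_{34}/s+\frac14\tau_{12}\tau_{34}Q(s)}{(s-\Sigma_{12})(s-\Sigma_{34})}.
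\end{equation}
At the points $(\mu_j,w_j)$ we have $X_t=X_u$, and Eqs.~(\ref{bc}) give
\begin{equation}
a_{12j}a_{34j}X_s=b_{12j}b_{34j},\qquad
a_{12j}a_{34j}\Big(8X-\frac{\eta_j}3y_{12}y_{34}\Big)=24\,c_{12}[F_j]\,c_{34}[F_j],
\end{equation}
with $F_0\equiv0$. Hence, channel by channel,
\begin{gather}
\M=\kappa^2\sum_{\rm ch}\Big[\mathcal N_s\,\G_2(s)+\tfrac32\tau_{12}\tau_{34}\,\G_0(s)+\av{\mathcal A_s}\Big],\label{exact2}\\
\G_2=\sum_{j\ge0}\frac{b_{12j}b_{34j}}{\mu_j-s},\qquad
\G_0=\sum_{j\ge1}\frac{c_{12}[F_j]c_{34}[F_j]}{\mu_j-s}+\sum_r\frac{c_{12}[\hat F_r]c_{34}[\hat F_r]}{\hat\mu_r-s}.
\end{gather}

Both sums run over complete sets, so $\G_2$ and $\G_0$ are matrix elements of Green's functions. To state their expansions, let
\begin{equation}
Y=f_1'f_2'f_3'f_4',\qquad M_i^2=\frac{12}{\tg_i^2}+\lambda_i\tg_i\Gamma(z_i)^2,\qquad
\Phi=qL+\frac1q\Big[\int\big(\tfrac98A'^2+\tfrac34A''\big)+\tfrac32\sum_{i\notin\mathcal B}\sigma_i\Big].
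\label{defs}
\end{equation}
By Eq.~(\ref{mode}), $Y(z_i)=\gamma_i^4\prod_am_a^2f_a(z_i)$. Let $\mathbf v_{12}$ be the vector with components $\sqrt Wv_{12}(z_i)$, $i\in\mathcal B$, and let $\gamma={\rm diag}(\gamma_i)$ on the same index set. Define
\begin{equation}
\mathcal R_s=\mathbf v_{12}^T\Big(\mathsf D-\frac{\mathsf D\gamma^{-1}\mathsf D}{q}\Big)\mathbf v_{34},\qquad
\mathsf D=\frac1{\sinh\Phi}\begin{pmatrix}\cosh\Phi&-1\\-1&\cosh\Phi\end{pmatrix}
\quad\text{or}\quad \mathsf D=\tanh\Phi,
\label{R}
\end{equation}
according as $\mathcal B$ contains two branes or one. If $\mathcal B$ is empty, $\mathcal R_s=0$. Along a ray with ${\rm Re}\,q>0$ the matrix $\mathsf D$ tends exponentially to the identity, and $\mathcal R_s$ becomes $\sum_{i\in\mathcal B}WY[1-1/(\gamma_iq)]$.

Appendices~\ref{app:cross} and \ref{app:green} show that $\av\cdot$ extends to cubic polynomials on the $\mu$-plane in such a way that, in all three channels at once,
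\begin{align}
0&=\av{X_u-X_t}=\av{\mu_s(X_u-X_t)},\label{E1}\\
\G_2&=\frac{\av{X_s}}{q^2}-\frac{\av{\mu_sX_s}}{q^4}-\frac{\mathcal R_s}{q^3}+\Or(q^{-5}),\label{E2}\\
\G_0&=\frac{\av{X}}{3q^2}-\frac{\av{\mu_sX}}{3q^4}-\frac{4\mathcal R_s}{9q^3}
+\frac19\sum_{i\in\mathcal B}\tg_iWY\Big(\frac1{q^2}-\frac{M_i^2}{q^4}\Big)+\Or(q^{-5}).\label{E3}
\end{align}
On inserting these into Eq.~(\ref{exact2}), the bracketed terms add up to $\kappa^2\av\Xi$, where
\begin{equation}
\Xi=\sum_{\rm ch}\Big[\mathcal Z_s\Big(\frac1{q_s^2}-\frac{\mu_s}{q_s^4}\Big)+\mathcal A_s\Big].
\end{equation}

We claim that $\av\Xi=\Or(s)$. Momenta and polarization vectors are $\Or(s^{1/2})$, so $\mathcal Z_s=\Or(s^4)$. Equation~(\ref{division}) then gives $\kappa^2\Xi=\M_{\rm flat}+\Or(s)$ at each fixed point of the $\mu$-plane. In $\M_{\rm flat}$, gauge invariance lets us subtract $\pm P_a/m_a$ from each longitudinal polarization vector. This makes all polarizations bounded, so $\M_{\rm flat}=\Or(s)$. Finally, $\Xi$ is a cubic polynomial on the plane, so $\av\Xi$ is a fixed linear combination of its values at ten points. This proves the claim.

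In the remaining terms we use $\mathcal N_s=4(j_{12}\cdot j_{34})^2/s^2-\frac34\tau_{12}\tau_{34}+\Or(s^3)$. For all helicities and levels we obtain
\begin{equation}
\boxed{\begin{aligned}
\M=\kappa^2\sum_{\rm ch}\Bigg\{&\frac{\tau_{12}\tau_{34}}6\sum_{i\in\mathcal B}\tg_iWY\Big(\frac1{q_s^2}-\frac{M_i^2}{q_s^4}\Big)\\
&-\Big[\frac{4(j_{12}\cdot j_{34})^2}{s^2}-\frac{\tau_{12}\tau_{34}}{12}\Big]\frac{\mathcal R_s}{q_s^3}\Bigg\}+\Or(s^{3/2}).
\end{aligned}}
\label{main}
\end{equation}
To this order, the first line is the exchange of one scalar of mass $M_i$ for each brane. These scalars are not states in the spectrum. The second line carries the resonances of the KK tower. The expansion is not uniform as $\gamma_i\to0$ or $\lambda_i\to\infty$; in particular it requires $|s|^{1/2}\gg1/\gamma_i$ for $i\in\mathcal B$.

\subsection{Helicity-0 amplitudes}

For helicity 0 we have $\epsilon_a=\sqrt{2/3}\,p_ap_a/m_a^2+\Or(1)$. Substituting $e_a\to p_a/m_a$ gives $e_{12}\simeq-s/(2m_1m_2)$ and $j_{12}\simeq s(p_1-p_2)/(4m_1m_2)$. Up to $\Or(s^3)$, therefore,
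\begin{equation}
\tau_{12}\tau_{34}\simeq\frac{s^4}{36\prod_am_a^2},\qquad
\frac{4(j_{12}\cdot j_{34})^2}{s^2}-\frac{\tau_{12}\tau_{34}}{12}\simeq\frac{s^2(s^2-6tu)}{216\prod_am_a^2}.
\label{LL}
\end{equation}
For any four levels, Eq.~(\ref{main}) becomes
\begin{equation}
\M=-\frac{\kappa^2}{72}\,stu\sum_i\tg_i\gamma_i^4Wf_1f_2f_3f_4
-\frac{\kappa^2}{216\prod_am_a^2}\sum_{\rm ch}\sqrt{-s}\,(s^2-6tu)\,\mathcal R_s+\Or(s^2).
\label{hel0}
\end{equation}

A wavefunction cannot vanish on a brane, since by Eq.~(\ref{mode}) its derivative would vanish there too. The elastic $s^3$ coefficient is thus nonzero as soon as one $\gamma_i$ is positive, whatever the stabilizing potentials. This proves the conjecture of Ref.~\cite{source}.

As a check, the unstabilized elastic result of that paper is
\begin{equation}
\M\simeq-\frac{\kappa^2s^3\sin^2\theta}{288}\sum_j\Big(\sum_i\tg_i^3Wk_n^2k_j\Big)^2,
\end{equation}
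where $\theta$ is the scattering angle and the sum includes the radion. Completeness for the norm (\ref{norm}) gives $\sum_jk_j(z_i)k_j(z_{i'})=\delta_{ii'}/[\tg_iW(z_i)]$. With Eq.~(\ref{kj}) and $stu\simeq\frac14s^3\sin^2\theta$, this agrees with the first term of Eq.~(\ref{hel0}). A second check is that $s^2-6tu\simeq s^2P_2(\cos\theta)$. The resonances in the $s^{5/2}$ term therefore have spin two, as they must in the unstabilized model, although both $\G_2$ and $\G_0$ contribute to that term.

For elastic scattering at level $n$ we also give the $\Or(s^2)$ term explicitly. The helicity-0 tensor is $\sqrt{3/2}\,[e_Le_L-\frac13(\eta+pp/m_n^2)]$, with $e_L$ the longitudinal polarization vector. In the center-of-mass frame it gives, up to $\Or(1)$,
\begin{equation}
\tau_{12}=\tau_{34}=\frac{s^2}{6m_n^4}\Big(1-\frac{4m_n^2}{s}\Big),\qquad
\tau_{13}=\tau_{24}=\frac{t^2}{6m_n^4}\Big(1+\frac{12m_n^2}{s}+\frac{8m_n^2}{t}\Big),
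\end{equation}
and similarly with $t\to u$. Using $s+t+u=4m_n^2$, we find
\begin{align}
\M=&-\frac{\kappa^2}{216}\sum_{i\in\mathcal B}\tg_i\gamma_i^4Wf_n^4\Big[3stu+4m_n^2(7tu-s^2)+M_i^2(s^2+t^2+u^2)\Big]\nonumber\\
&-\frac{\kappa^2}{216\,m_n^8}\sum_{\rm ch}\sqrt{-s}\,(s^2-6tu)\,\mathcal R_s+\Or(s^{3/2}).
\end{align}
Apart from its effect on the warp factor, the GW sector first enters at $\Or(s^2)$, through the term $\lambda_i\tg_i\Gamma^2$ in $M_i^2$.

\subsection{Sum rules}

We can now say precisely how the sum rules of Refs.~\cite{CFMSS,stab,CSW} fail. Put $a_{nnnn}=\int\rho f_n^4$. Parseval's identity gives $\sum_ja_{nnj}^2=a_{nnnn}$, $\sum_j\mu_ja_{nnj}^2=\frac43m_n^2a_{nnnn}$ and $\sum_jb_{nnj}^2=\int WY$. It also shows that the squares of $c_{nn}$, summed over Goldstone and physical modes, add up to $\int WY+\frac19\sum_i\tg_iWY$. Combining these with Eqs.~(\ref{bc}) yields
\begin{equation}
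\sum_jm_j^4a_{nnj}^2=\frac{16}{15}m_n^4a_{nnnn}+\frac45\Big(9\sum_rc_{nn}[\hat F_r]^2-m_n^4a_{nn0}^2\Big)-\frac45m_n^8\sum_i\tg_i\gamma_i^4Wf_n^4 .
\end{equation}
This is the usual $\Or(s^3)$ sum rule with one additional brane term.

The usual $\Or(s^2)$ sum rule involves $\sum_jm_j^6a_{nnj}^2$. For real $q\to\infty$, Eq.~(\ref{E2}) gives
\begin{equation}
\sum_j\mu_jb_{nnj}^2\,\frac{q^2}{\mu_j+q^2}=q\sum_iWY+\Or(1).
\end{equation}
Hence $\sum_jm_j^6a_{nnj}^2$ diverges if any $\gamma_i>0$. Expanding in $1/s$ before summing over the tower is invalid at this order, and the divergence signals the $s^{5/2}$ term. This is consistent with the squared delta functions met in Ref.~\cite{source}.

\subsection{Regge growth}

The classical Regge growth conjecture states that a consistent tree-level amplitude grows no faster than $s^2$ at fixed $t$ \cite{CRG}. An isolated massive spin-2 particle coupled to gravity violates it \cite{KPQ}. The Galileon term $stu$ respects it, so the leading fixed-angle term does not decide the question here.

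Consider elastic helicity-0 scattering at fixed $t<0$, away from any pole. Scalar products among the momenta and polarization vectors of particles 1 and 3 are now bounded, and $e_1\wedge e_3=\Or(s^{1/2})$. The same holds for particles 2 and 4. Hence $j_{13}\cdot j_{42}$ and $C_t$ are $\Or(s)$, and the $t$-channel parts of Eqs.~(\ref{flat}) and (\ref{exact}) are $\Or(s^2)$.

The gauge transformation used above shows that $\M_{\rm flat}=\Or(s^2)$ in this limit, so its $s$- and $u$-channel parts also add up to $\Or(s^2)$. The argument of Sec.~\ref{sec:expansion}, applied to these two channels, shows that $\M$ equals the $s$- and $u$-channel terms of Eq.~(\ref{main}) up to $\Or(s^2)$. By Eq.~(\ref{LL}) the $s^3$ terms cancel between them. Along a ray with $0<\arg s\le\pi/2$ we are left with
\begin{equation}
\M=-\frac{\kappa^2}{216}\,s^2\big(\sqrt{-s}+\sqrt s\,\big)\sum_i\gamma_i^4Wf_n^4+\Or(s^2).
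\label{regge}
\end{equation}
For real $s$ obeying Eq.~(\ref{nonres}), the $s$-channel term keeps its oscillating factor $\mathcal R_s$.

Every term in the sum is nonnegative, so the two branes cannot cancel. This amplitude obeys the $s^2$ bound if and only if $\gamma_1=\gamma_2=0$. The violation is distinct from the known positivity obstruction for the DGP Galileon, which concerns the absence of a positive $s^2$ term in its forward amplitude \cite{Adams}.

\subsection{The strong coupling scale}

Reference~\cite{source} defines $\Lambda_3$ as the energy at which the $s^3$ term of the elastic amplitude saturates $s$-wave unitarity. Let $Z_{in}=\gamma_iW(z_i)f_n(z_i)^2$. Parseval's identity for a function supported at $z_i$ gives $\sum_{n\ge0}Z_{in}=1$ for $i\in\mathcal B$. In the partial-wave normalization of Ref.~\cite{source}, Eq.~(\ref{hel0}) gives
\begin{equation}
\Lambda_3^{-6}=\frac{\kappa^2}{1728\pi}\sum_i\frac{\tg_i\gamma_i^2}{W}\,Z_{in}^2 .
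\end{equation}

The inelastic amplitudes give a stronger bound. Put both particles in the normalized superposition of levels $1,\dots,N$ with coefficients proportional to $f_n(z_i)$. Because the leading term of Eq.~(\ref{hel0}) factorizes, this replaces $Z_{in}$ by $\sum_{n=1}^NZ_{in}$, and the other brane adds a term of the same sign. The coupled-channel scale $\Lambda_{(N)}$ therefore satisfies
\begin{equation}
\Lambda_{(N)}^{-6}\ge\frac{\kappa^2}{1728\pi}\max_i\frac{\tg_i\gamma_i^2}{W(z_i)}\Big(\sum_{n=1}^NZ_{in}\Big)^2,
\end{equation}
with equality if only one $\gamma_i$ is nonzero.

In that case the scale is lower than the elastic scale of the first level by the factor $(Z_{i1}/\sum_{n=1}^NZ_{in})^{1/3}$. This tends to $[Z_{i1}/(1-Z_{i0})]^{1/3}$ at large $N$. For small $\gamma_i$ the gain is parametric: $\Lambda_3\propto\gamma_i^{-5/6}$, whereas $\lim_N\Lambda_{(N)}\propto\gamma_i^{-1/2}$, which is the DGP scaling \cite{LPR}. These estimates require the $s^3$ term to dominate at the scale in question. That holds for fixed geometry and $N$ when $\kappa$ is small enough.

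\section{Conclusion}
\label{sec:concl}

We have obtained the complete tree amplitude for four massive KK gravitons in RS and GW models with brane-localized curvature, and its expansion through $\Or(s^2)$. No stabilizing potential removes the $s^3$ growth. The next helicity-0 term is of order $s^{5/2}$, and it controls the Regge limit. If the classical Regge growth conjecture is correct, these models cannot remain valid in the regime $\sqrt s\gg1/\gamma_i$ where Eq.~(\ref{regge}) applies, however weak the gravitational coupling.

We have not written out the $\Or(s^{3/2})$ and lower terms, although they are contained in Eq.~(\ref{exact}). We have also not treated external scalars, or brane curvature coefficients that depend on $\phi$. It would be interesting to turn the Regge behavior into a quantitative dispersive bound on $\gamma_i$.

\appendix

\section{Scalar exchange}
\label{app:scalar}

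Let $\bar g$ solve the equations of $\mathcal L_0$ through the order bilinear in the waves 1 and 2. After the shift $g=\bar g+\delta g$, the part of the exchange not included in Eq.~(\ref{FP}) is the stationary value of the quadratic action for $(\delta g,\nu,\chi)$, with source $\mathcal L_1[\bar g]$.

We first determine this source. Varying $\mathcal L_0$ by a $z$-dependent diffeomorphism gives $\nabla_\alpha(B^\alpha{}_\beta-\delta^\alpha_\beta\tr B)=0$. The variation formula for the scalar curvature then reduces to $R'=-2R^\alpha{}_\beta B^\beta{}_\alpha$. Put $\tau=\kappa^2\tau_{12}$ and $v=v_{12}$, and let $\bar R$ and $\bar b$ be the bilinear parts of $R$ and $\tr B$. Both vanish at first order, where $R_{\alpha\beta}=-\frac\kappa2\Box h_{\alpha\beta}$. The bilinear part of $\tr B^2$ is $\frac12\tau v$. Using Eq.~(\ref{mode}) and the trace of the $\mathcal L_0$ equation, respectively, we find
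\begin{equation}
\bar R'=-\tfrac12\tau(v'+6A'v),\qquad 3(W\bar b)'=\rho\bar R-\tau Wv .
\label{A1}
\end{equation}
In the second equation, and in Eq.~(\ref{A4}), $W$ is extended by zero outside the interval, so that the boundary conditions are included. The source is
\begin{equation}
\mathcal J=\int W\left[\nu\big(\bar R-6A'\bar b+\tfrac12\tau v\big)+\chi\phi'\bar b\right].
\end{equation}

Only $\delta g_{\alpha\beta}=2\psi\eta_{\alpha\beta}+2\partial_\alpha\partial_\beta E$ mixes with $\nu$ and $\chi$. With $\zeta=E'$ and $\Box=s$, the quadratic Lagrangian is
\begin{equation}
\mathcal L_{\rm quad}=-6s\rho\psi^2+W\left[12\psi'^2+6s\psi'\zeta-6s\nu\psi+(\phi'\chi-6A'\nu)(4\psi'+s\zeta)\right]+\mathcal L_2 .
\end{equation}
The fields $E$ and $\psi$ have no source, and their equations are
\begin{equation}
\psi'-A'\nu+\tfrac16\phi'\chi=0,\qquad 2\rho\psi+W\nu+(W\zeta)'=0 .
\label{A4}
\end{equation}
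Define $k=\psi+A'\zeta$ and $l=(\chi+\phi'\zeta)/\sqrt{12}$. Equations~(\ref{A4}) are equivalent to
\begin{equation}
\mathcal PF=0,\qquad \nu=-2k-\zeta'-A'\zeta,\qquad \theta_i\zeta(z_i)=-2\gamma_i\psi(z_i)=-2\tg_ik(z_i).
\label{A5}
\end{equation}
Every $F$ with $\mathcal PF=0$ arises in this way. We now evaluate the action on these solutions.

By Eqs.~(\ref{A1}) and (\ref{A4}), the source is
\begin{align}
\mathcal J&=\int\left[\bar R\,(W\nu+2\rho\psi)+\tfrac12\tau Wv(\nu-4\psi)\right]
=\int W\left[\bar R'\zeta+\tfrac12\tau v(\nu-4\psi)\right]\nonumber\\
&=\tfrac12\tau\int Wv\,(\nu-4\psi+\zeta'-3A'\zeta)+\tfrac12\tau\sum_i\theta_iWv\zeta=-3\tau\,c_{12}[F].
\end{align}
The coefficient of $s$ in the quadratic action is
\begin{align}
\int\left[-6\rho\psi^2-6W\nu\psi+\tfrac12W\chi^2\right]
&=\int\left\{6W(k^2+l^2)+\left[W(6k\zeta-3A'\zeta^2)\right]'\right\}-6\sum_i\gamma_iW\psi^2\nonumber\\
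&=6\,(F,F).
\end{align}
For the $s$-independent part, Eqs.~(\ref{bg}) imply $\omega'+3A'\omega=\omega^2-e^{2A}V_{\phi\phi}-\frac23\phi'^2$. After eliminating $\psi'$, the bulk terms become
\begin{equation}
-\tfrac12W(\chi'+\omega\chi-\phi'\nu)^2+\tfrac12(W\omega\chi^2)'.
\end{equation}
By Eq.~(\ref{A5}), $\chi'+\omega\chi-\phi'\nu=\sqrt{12}\,\mathcal QF$, and $\chi=\sqrt{12}\,(l+\theta_i\tg_i\Gamma k)$ on the branes. Including the brane potentials, this part integrates to $-6\,\E(F,F)$.

The bulk values of $\zeta$ have dropped out, as gauge invariance requires. Restoring the factor $2/\kappa^2$ and rescaling $F\to\kappa F/\sqrt{24}$, we obtain
\begin{equation}
\tfrac12\left[s\,(F,F)-\E(F,F)\right]-\sqrt{3/2}\;\kappa\,\tau_{12}\,c_{12}[F],\qquad \mathcal PF=0 .
\end{equation}
Expanding in the $\hat F_r$ gives the last term of Eq.~(\ref{exact}).

\section{Crossing relations among overlap integrals}
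\label{app:cross}

Here we extend the functional (\ref{av}) to cubic polynomials. This is a form of the observation that KK sum rules express the agreement of different channel decompositions of an overlap integral \cite{BH}. Let
\begin{equation}
I=\int WY,\qquad \beta_s=\int Wv_{12}'v_{34}' .
\end{equation}

The leading parts $\mu_c^2/4$ of the $X_c$, for $c=s,t,u$, are a basis of quadratic forms on the plane. We may therefore set $\av{X_c}=I$. The leading parts of $\mu_s(X_u-X_t)$, its two cyclic images and $\sum_c\mu_cX_c$ are proportional to $\mu_s^2(\mu_t-\mu_u)$, its cyclic images and $\mu_s\mu_t\mu_u$. These are a basis of cubic forms. We may therefore impose Eq.~(\ref{E1}) and still choose $\av{\sum_c\mu_cX_c}$ freely.

Put $\hat\beta_s=\av{\mu_sX_s}$. Applying $\av\cdot$ to the three identities $(\mu_s+\mu_t+\mu_u)X_c=\Sigma X_c$ gives
\begin{equation}
\av{\mu_sX_t}=\av{\mu_sX_u}=\hat\beta_s+\tfrac12\Big(\Sigma I-\sum_c\hat\beta_c\Big).
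\label{B2}
\end{equation}
Next, substituting $m_a^2=-\sum_{b\ne a}K_{ab}$ verifies the polynomial identity
\begin{equation}
m_1^2m_2^2K_{34}+m_3^2m_4^2K_{12}=\big(\mu_s-\tfrac12\Sigma\big)X-2\mu_sX_s+\sum_a\prod_{b\ne a}K_{ab}.
\end{equation}
With Eq.~(\ref{B2}), it shows that $\hat\beta_s-\av{m_1^2m_2^2K_{34}+m_3^2m_4^2K_{12}}$ is the same in all channels. The same is true with $\beta_s$ in place of $\hat\beta_s$, as follows by inserting
\begin{equation}
v_{12}'=-6A'v_{12}-m_1^2f_1f_2'-m_2^2f_2f_1'
\end{equation}
into the definition of $\beta_s$. Thus $\hat\beta_s-\beta_s$ is independent of the channel, and we use the free constant to set
\begin{equation}
\av{\mu_sX_s}=\beta_s+\sum_iW\big(\theta_iY'+\tfrac32\sigma_iY\big).
\label{B5}
\end{equation}

Finally, differentiating Eq.~(\ref{mode}) gives
\begin{equation}
\sum_c\beta_c=\int W\left[Y''+3A'Y'+(12A''+\Sigma)Y\right].
\end{equation}
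The free constant cancels from $\av{\mu_sX}$, and Eq.~(\ref{B2}) yields
\begin{equation}
\tfrac13\av{\mu_sX}=\beta_s-4\int WA''Y+\tfrac13\sum_i\theta_iWY' .
\label{B7}
\end{equation}

\section{Green's functions at large momentum}
\label{app:green}

We treat $\G_2$ and $\G_0$ together, with $l$ absent in the first case. After integration by parts, the mass form is
\begin{equation}
\E(F,F)=\int W(F'^2+F\cdot\mathsf UF)+\sum_iW\,F\cdot\mathsf B_iF,
\end{equation}
with symmetric matrices $\mathsf U(z)$ and $\mathsf B_i$. There is no derivative mixing, because the derivative cross terms in Eq.~(\ref{form}) combine into $2\Gamma(kl)'$. The norm has brane weights $\hat\gamma_i$, and the source is $\int Wv_{12}k+(1-\xi)\sum_i\hat\gamma_iWv_{12}k$. The data are
\begin{equation}
\begin{array}{c|cccc}
&\ \hat\gamma_i\ &\ \xi\ &\mathsf U_{kk}&\mathsf B_{i,kk}\\ \hline
\G_2&\gamma_i&1&0&0\\
\G_0&\tg_i&2/3&\ -4A''\ &\ -2\sigma_i+\lambda_i\tg_i^2\Gamma^2
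\end{array}
\end{equation}
In both cases $\G$ is the inverse of the form $\E+q^2(\cdot,\cdot)$, evaluated between the sources for the pairs 12 and 34.

For $\sqrt WF$ the bulk operator is $-\partial_z^2+q^2+\mathsf V$, where $\mathsf V=\mathsf U+\frac94A'^2+\frac32A''$. For large $|q|$ with ${\rm Re}\,q\ge0$, it has matrix solutions \cite{Naimark}
\begin{equation}
e^{\pm qz}\Big[1\pm\frac1{2q}\int_{z_1}^z\mathsf V+\Or(q^{-2})\Big],
\label{WKB}
\end{equation}
whose derivatives are $\pm q$ times expressions of the same form. Prescribe $k(z_i)$ for $i\in\mathcal B$, and impose the natural Robin conditions on all other boundary values. To leading order the conditions on $k$ and $l$ decouple, with determinants $1\pm e^{-2qL}$. These are bounded away from zero by Eq.~(\ref{nonres}). The solution therefore has $k=\Or(1)$, $l=\Or(q^{-1})$ and $F'=\Or(q)$.

Reading off the normal derivatives from Eq.~(\ref{WKB}), we find that the Green's function between the brane values $\sqrt Wk(z_i)$, $i\in\mathcal B$, is
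\begin{equation}
\Big[q^2\hat\gamma+q\hat{\mathsf D}+{\rm diag}\big(\tfrac32\sigma_i+\mathsf B_{i,kk}\big)+\Or(q^{-1})\Big]^{-1}.
\label{bb}
\end{equation}
Here $\hat{\mathsf D}$ is the matrix $\mathsf D$ of Eq.~(\ref{R}) evaluated at
\begin{equation}
\hat\Phi=qL+\frac1q\Big[\frac12\int\mathsf V_{kk}+\sum_{i\notin\mathcal B}\big(\tfrac32\sigma_i+\mathsf B_{i,kk}\big)\Big].
\end{equation}

Call a source regular if it is a smooth bulk function or couples to $l(z_i)$. Between $k(z_i)$ and a regular source the Green's function is $\Or(q^{-3})$. Indeed, Eq.~(\ref{bb}) is $\Or(q^{-2})$, $l$ is smaller by $1/q$, and a bulk integral gains $1/q$ on using the field equation and integrating by parts once. Between two regular sources it is $\Or(q^{-1})$. To see this, variation of parameters gives a particular solution with $F=\Or(q^{-1})$ and $F'=\Or(1)$, and the homogeneous solution needed to restore the boundary conditions is of the same size.

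Now shift $F$ by $(v_{12},0)/q^2$, and likewise for the pair 34. This produces the explicit contribution
\begin{equation}
\frac1{q^2}\Big[I+(1-2\xi)\sum_i\hat\gamma_iWY\Big]-\frac1{q^4}\Big[\beta_s+\int W\mathsf U_{kk}Y+\sum_iW\mathsf B_{i,kk}Y\Big],
\end{equation}
and leaves the source
\begin{equation}
-\sum_iW\Big[\xi\hat\gamma_iv_{12}+\frac{\mathsf B_{i,kk}v_{12}-\theta_iv_{12}'}{q^2}\Big]k+\frac1{q^2}\,(\text{regular}).
\end{equation}
Branes outside $\mathcal B$ do not contribute, since $v_{12}=v_{12}'=0$ there. By the estimates above, the regular parts contribute $\Or(q^{-5})$. Expanding Eq.~(\ref{bb}) gives
\begin{align}
\G={}&\frac1{q^2}\Big[I+(1-\xi)^2\sum_i\hat\gamma_iWY\Big]
-\frac{\xi^2}{q^3}\,\mathbf v_{12}^T\Big(\hat{\mathsf D}-\frac{\hat{\mathsf D}\hat\gamma^{-1}\hat{\mathsf D}}q\Big)\mathbf v_{34}\nonumber\\
&-\frac1{q^4}\Big\{\beta_s+\int W\mathsf U_{kk}Y+\sum_iW\big[\xi\theta_iY'+(1-\xi)^2\mathsf B_{i,kk}Y+\tfrac32\xi^2\sigma_iY\big]\Big\}+\Or(q^{-5}).
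\label{G}
\end{align}
For $\G_2$ we have $\hat\Phi=\Phi$, and Eqs.~(\ref{G}) and (\ref{B5}) give Eq.~(\ref{E2}).

For $\G_0$, let $\sigma={\rm diag}(\sigma_i)$ on $\mathcal B$. Since $\int A''=-\sigma_1-\sigma_2$, we have $\hat\Phi=\Phi+2\tr\sigma/q$. Also $\tg^{-1}=\gamma^{-1}-2\sigma$. Both forms of $\mathsf D$ satisfy $\mathsf D\sigma\mathsf D=\sigma-(\tr\sigma)\,\partial_\Phi\mathsf D$, so
\begin{equation}
\hat{\mathsf D}-\frac{\hat{\mathsf D}\tg^{-1}\hat{\mathsf D}}q=\mathsf D-\frac{\mathsf D\gamma^{-1}\mathsf D}q+\frac{2\sigma}q+\Or(q^{-2}).
\end{equation}
Thus the same function $\mathcal R_s$ appears in both sectors. On a brane in $\mathcal B$, Eq.~(\ref{mode}) gives $\theta_iY'=4(\gamma_i^{-1}-3\sigma_i)Y$. After subtracting Eq.~(\ref{B7}), the remaining coefficient of $-q^{-4}$ is
\begin{equation}
\sum_{i\in\mathcal B}W\Big[\tfrac13\theta_iY'+\tfrac43\sigma_iY+\tfrac19\lambda_i\tg_i^2\Gamma^2Y\Big]=\frac19\sum_{i\in\mathcal B}\tg_iWY\,M_i^2 .
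\end{equation}
This proves Eq.~(\ref{E3}).

\begin{thebibliography}{99}
\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. \textbf{83}, 3370 (1999).
\bibitem{CFMSS} R. S. Chivukula, D. Foren, K. A. Mohan, D. Sengupta and E. H. Simmons, arXiv:1906.11098; arXiv:1910.06159; arXiv:2002.12458.
\bibitem{BH} J. Bonifacio and K. Hinterbichler, JHEP \textbf{12} (2019) 165, arXiv:1910.04767; JHEP \textbf{10} (2020) 069, arXiv:2007.10337.
\bibitem{GW} W. D. Goldberger and M. B. Wise, Phys. Rev. Lett. \textbf{83}, 4922 (1999).
\bibitem{stab} R. S. Chivukula, D. Foren, K. A. Mohan, D. Sengupta and E. H. Simmons, arXiv:2104.08169; arXiv:2206.10628.
\bibitem{CSW} R. S. Chivukula, E. H. Simmons and X. Wang, arXiv:2207.02887.
\bibitem{ET} R. S. Chivukula \textit{et al.}, arXiv:2312.08576.
\bibitem{HZHQ} Y. Hang, W.-W. Zhao, H.-J. He and Y.-L. Qiu, JHEP \textbf{02} (2025) 001, arXiv:2406.12713.
\bibitem{moduli} M. Mirbabayi and G. Villadoro, arXiv:2603.09817; F. Bertucci, J. Bonifacio and K. Hinterbichler, arXiv:2608.05273.
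\bibitem{DGP} G. Dvali, G. Gabadadze and M. Porrati, Phys. Lett. B \textbf{485}, 208 (2000).
\bibitem{DHR} H. Davoudiasl, J. L. Hewett and T. G. Rizzo, arXiv:hep-ph/0305086.
\bibitem{GM} D. P. George and K. L. McDonald, Phys. Rev. D \textbf{84}, 064007 (2011); B. M. Dillon, D. P. George and K. L. McDonald, arXiv:1605.03087.
\bibitem{source} R. S. Chivukula, K. A. Mohan, D. Sengupta, E. H. Simmons and X. Wang, ``Scattering amplitudes in the Randall-Sundrum model with brane-localized curvature terms,'' arXiv:2407.01684.
\bibitem{LPR} M. A. Luty, M. Porrati and R. Rattazzi, JHEP \textbf{09} (2003) 029, arXiv:hep-th/0303116.
\bibitem{LHH} Y. Li, Y. Hang and H.-J. He, arXiv:2209.11191.
\bibitem{Lim} C. S. Lim, T. Nagasawa, S. Ohya, K. Sakamoto and M. Sakamoto, Phys. Rev. D \textbf{77}, 045020 (2008).
\bibitem{BCJ} H. Kawai, D. C. Lewellen and S.-H. H. Tye, Nucl. Phys. B \textbf{269}, 1 (1986); Z. Bern, J. J. M. Carrasco and H. Johansson, Phys. Rev. D \textbf{78}, 085011 (2008).
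\bibitem{MTW} C. W. Misner, K. S. Thorne and J. A. Wheeler, \textit{Gravitation} (Freeman, 1973), Sec.~35.13.
\bibitem{CRG} S. D. Chowdhury, A. Gadde, T. Gopalka, I. Halder, L. Janagal and S. Minwalla, JHEP \textbf{02} (2020) 114, arXiv:1910.14392.
\bibitem{KPQ} S. Kundu, E. Palti and J. Quirant, arXiv:2311.00022.
\bibitem{Adams} A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and R. Rattazzi, JHEP \textbf{10} (2006) 014, arXiv:hep-th/0602178.
\bibitem{Naimark} M. A. Naimark, \textit{Linear Differential Operators}, Part I (Ungar, 1967), Chaps.~II and III.
\end{thebibliography}

\end{document}
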